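\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Invariant measures, periodic points and mixing on dendrites}
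\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which families of invariant measures and periodic orbits are compatible with transitivity. Let $X$ be a dendrite with dense endpoints or, more generally, any nondegenerate Peano continuum without free arcs. We prove that every zero-dimensional dynamical system with a fixed point is isomorphic to a mixing map of $X$, by a single Borel map which matches all invariant measures of the two systems. Any one measure can be made fully supported, unless it lives on periodic points of bounded period. On dendrites with dense endpoints this lists all isomorphism types of transitive maps without an arc of periodic points, and shows that a type has a representative with dense periodic points exactly when its periods are unbounded. It also gives a Jewett--Krieger theorem on $X$ up to one fixed point, and Devaney chaotic maps of $X$ with prescribed numbers of periodic orbits and any entropy, including zero. Finally, we characterize the dendrites on which density of periodic points passes from the hyperspace of compact sets to the space itself.
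\end{abstract}
\maketitle

\section{Introduction}

On a general compact space, transitivity says little about periodic orbits, invariant measures or entropy. In dimension one it says a great deal. A transitive interval map has dense periodic points, so it is chaotic in the sense of Devaney, and it has positive entropy. Blokh \cite{Blokh} proved the same for connected graphs, with the sole exception of irrational rotations. He also showed that these maps have a relative form of the specification property, so their invariant measures are abundant and far from arbitrary. Dirb\'ak, Snoha and \v{S}pitalsk\'y \cite{DSS} found that one free arc is enough to force dense periodic points and positive entropy, again with the exception of rotations.

Dendrites with dense endpoints are the simplest continua outside the scope of that theorem, and much of what is known about them comes from individual examples. Hoehn and Mouron \cite{HM} constructed a weakly mixing map of the Wa\.zewski dendrite which is not mixing. Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha \cite{AHNO} observed that this map has only one periodic point, and proved that a cut point with dense orbit forces dense periodic points. They asked whether transitive dendrite maps always have a terminal periodic decomposition, which of them have dense periodic points, and whether a mixing one can fail to have them. \v{S}pitalsk\'y \cite{Spi} answered the first question in the negative. Byszewski, Falniowski and Kwietniak \cite{BFK} then adjusted the Hoehn--Mouron map so that its only invariant measure sits at the fixed point, which gave a transitive dendrite map of zero entropy.

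Later work went in two directions. The first concerns arbitrary Peano continua, each of which, if nondegenerate, admits an exact Devaney chaotic map \cite{KV} and a mixing map that is not exact \cite{KKO1}. The second concerns prescribed dynamics on the Gehman dendrite. There, mixing maps attain every positive entropy \cite{KOT}, and every surjective Cantor system occurs as the endpoint subsystem of a mixing map \cite{OT}. None of these constructions prescribes the whole set of invariant measures, and on the Gehman dendrite the free arcs necessarily produce measures of their own. This leads to the following questions, the second of which is \cite[Question~1.2]{AHNO}.

\begin{que}\label{q1}
Which families of invariant measures and periodic orbits can a transitive map of a given dendrite have?
\end{que}

\begin{que}\label{q2}
Which transitive dendrite maps have dense periodic points?
\end{que}

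We call two systems isomorphic if, after discarding sets that are null for all invariant measures, they are conjugate by a Borel bijection which induces a homeomorphism of their spaces of invariant measures. Such a bijection preserves the measure-theoretic type of every invariant measure, the periodic orbits and the topological entropy. Our main result is Theorem~\ref{main}: \emph{if $X$ is a nondegenerate Peano continuum without free arcs, then every system with the small boundary property and a fixed point is isomorphic to a mixing map of $X$.} The small boundary property holds, for instance, for all zero-dimensional systems. We also control the supports. Their union can be made nowhere dense, or one chosen measure can be made fully supported, provided that it is not carried by periodic points of bounded period. The theorem applies to every dendrite with dense endpoints, and also to the Sierpi\'nski gasket and carpet, the Menger curve, the Hilbert cube and all compact connected manifolds of dimension at least two. It fails on every continuum with a free arc.

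Every dendrite map has a fixed point, and it has the small boundary property unless some arc consists of periodic points. Apart from maps with such an arc, Theorem~\ref{main} therefore answers Question~\ref{q1} completely for dendrites with dense endpoints (Corollary~\ref{cor:list}). The answer does not depend on the dendrite, and transitivity, or even mixing, imposes no restriction at all. We also deduce that every nonatomic ergodic automorphism has a mixing, fully supported model on $X$ whose only other ergodic measure sits at a fixed point (Corollary~\ref{cor:JK}). Mixing uniquely ergodic models were obtained by Lehrer \cite{Lehrer}, with no prescribed connected phase space. B\'eguin, Crovisier and Le~Roux \cite{BCL} obtained uniquely ergodic models on the two-torus for systems with an irrational eigenvalue.

In Section~\ref{sec:per} we answer Question~\ref{q2} up to isomorphism. A system as above has a Devaney chaotic model on $X$ if and only if its periods are unbounded, and it always has another mixing model whose periodic points are nowhere dense. So no isomorphism invariant decides the density of periodic points, and the third question of \cite{AHNO} has a positive answer. The numbers of periodic orbits of all periods and the entropy can be prescribed independently, and in particular $X$ carries Devaney chaotic maps of zero entropy. We finish by showing that, among dendrites, the theorem of \cite{AHNO} on periodic points in hyperspaces holds for no space beyond the almost meshed ones. We do not know whether our hypothesis on boundaries is needed.

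\begin{que}
Is every dynamical system with a fixed point isomorphic to a mixing map of a dendrite?
\end{que}

The proof separates topology from ergodic theory. In Section~\ref{sec:geo} we show that a class of shifts over an infinite alphabet, which we call saturated, can be placed densely in $X$ so that every other point is eventually fixed. In Section~\ref{sec:sym} we recode a given system as a mixing saturated shift without creating or losing an invariant measure. Several ingredients have precedents. Maps that collapse arcs to a fixed point and act as a shift on the rest appear in \cite{KKM,Roth} and \cite[Section~5]{AHNO}, and long delays near the fixed point are the mechanism of \cite{HM,BFK}. Partitions of Peano continua and maps that are constant on a dense family of pieces are used in \cite{KV,KKO1,KKO2}. Recoding along rare towers is the usual technique in Jewett--Krieger theory, and our constraints on words resemble those that define bounded density shifts \cite{Stanley}.

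\section{Preliminaries}

We write $\N_0=\set{0,1,2,\ldots}$. All spaces are metrizable. The interior and boundary of a set $B$ are denoted by $\Int B$ and $\Bd B$, and $\rho$ is the uniform distance between maps. A family of sets is \emph{null} if for each $\eps>0$ only finitely many of its members have diameter greater than $\eps$.

\subsection{Continua and hyperspaces}

A \emph{Peano continuum} is a locally connected continuum, and a \emph{dendrite} is a Peano continuum containing no simple closed curve. An arc in $X$ is \emph{free} if it becomes open in $X$ when its two endpoints are removed. A dendrite with dense endpoints clearly has no free arc. If $X$ has no free arc, then every arc in $X$ is nowhere dense. A continuum is \emph{almost meshed} if the interiors of its free arcs have dense union. We write $2^X$ for the space of nonempty compact subsets of $X$ with the Hausdorff metric, and $2^f$ for the map induced on it by $f$.

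We use three standard facts \cite[Chapter~VIII]{Nadler}. A continuum is Peano if and only if, for every $\eps>0$, it is a finite union of continua of diameter less than $\eps$. A Peano continuum is the image of a path, whose values at finitely many given parameters can be prescribed. Sufficiently close points of a Peano continuum are joined by a path of small diameter, uniformly.

A \emph{tile} in a Peano continuum $X$ is a Peano subcontinuum which is the closure of its interior. If two tiles have disjoint interiors, then each misses the interior of the other. A \emph{tiling} of a tile $P$ is a finite family of tiles with pairwise disjoint interiors and union $P$. The next result is Bing's partitioning theorem \cite{Bing}, in the form given in \cite[Proposition~2.2]{KKO2}.

\begin{lem}\label{lem:bing}
Every Peano continuum has tilings of arbitrarily small mesh.
\end{lem}

If $P$ is a tile in $X$, then $\Int P$ is dense in $P$, so a tile in the space $P$ is also a tile in $X$. Hence every tile has tilings of arbitrarily small mesh.

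\subsection{Dynamical systems}

A \emph{(dynamical) system} $(Y,S)$ is a continuous self-map $S$ of a compact space $Y$. We denote by $\Per(S)$ and $\Fix(S)$ its sets of periodic and fixed points, and by $\M(Y,S)$ the weak$^*$ compact set of invariant Borel probability measures. A continuous self-map $S$ of any space is \emph{transitive} (\emph{mixing}) if for all nonempty open sets $U,V$ we have $S^n(U)\cap V\neq\emptyset$ for some $n>0$ (for all large $n$).

A Borel set is \emph{full} if it has measure one for every invariant measure, and \emph{negligible} if its complement is full. If $p$ is a fixed point, then the set of points other than $p$ which are eventually mapped to $p$ is negligible, because $S^{-n}(p)$ contains $p$ and has the same measure as $\set{p}$.

\begin{defn}
An \emph{isomorphism} from $(Y,S)$ to $(X,f)$ is a Borel bijection $\iota\colon Y_0\to X_0$ between full sets, with $S(Y_0)\subset Y_0$ and $\iota\circ S=f\circ\iota$, such that the induced bijection $\iota_*\colon\M(Y,S)\to\M(X,f)$ is a homeomorphism.
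\end{defn}

Being isomorphic is an equivalence relation. Full sets contain all periodic points, so an isomorphism matches periodic orbits and preserves their periods. By the variational principle it preserves topological entropy.

A system has the \emph{small boundary property} \cite{LW} if its space has a base of open sets with negligible boundaries. The next two lemmas are standard (cf.\ \cite{DowBook}), and we include their short proofs.

\begin{lem}\label{lem:sbp}
A system $(Y,S)$ has the small boundary property if $Y$ is zero-dimensional, or if $S$ has countably many ergodic measures, or if $Y$ is a dendrite in which no arc consists of periodic points.
\end{lem}
\begin{proof}
The first case is clear. In the second, all but countably many spheres around a given point are null for every ergodic measure, hence negligible. In the third, let $U$ be an open neighborhood of $x$. For $y\notin U$ choose a nonperiodic point $c_y$ strictly between $x$ and $y$, and let $V_y$ be the component of $Y\setminus\set{c_y}$ containing $y$. Finitely many of the sets $V_y$ cover $Y\setminus U$. The complement of the union of their closures is a neighborhood of $x$ in $U$, and its boundary consists of finitely many nonperiodic points. Such points are not atoms of any invariant measure.
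\end{proof}

\begin{lem}\label{lem:zero}
Every system with the small boundary property is isomorphic to a zero-dimensional system.
\end{lem}
\begin{proof}
Let $(U_i)$ be a countable base of $Y$ with negligible boundaries. Let $Y'$ be the compact set of pairs $(y,\xi)$, where $y\in Y$ and $\xi=(\xi_{i,t})$ is a $0$--$1$ array such that $S^ty\in\overline{U_i}$ if $\xi_{i,t}=1$ and $S^ty\notin U_i$ if $\xi_{i,t}=0$. Let the map on $Y'$ act by $S$ on $y$ and by the shift in $t$ on $\xi$. The array determines $y$, so $Y'$ is zero-dimensional. The projection onto $Y$ is continuous, and it is one-to-one over the full set of points whose orbits miss every $\Bd U_i$. So it induces a continuous bijection of the spaces of invariant measures.
\end{proof}

\subsection{Saturated shifts}

Our alphabet is
$$\A=\set{(h,m)\in\N_0^2: m\geq h-1}.$$
We call $h(a)=h$ the \emph{height} and $m(a)=m$ the \emph{threshold} of the letter $a=(h,m)$. There are infinitely many letters of each height and finitely many of each threshold. For $j\geq0$ put $c_j=(j,\max\set{j-1,0})$.

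Let $K=\set{0,1}^{\N_0}$ and $E=\A\times K$, and let $\hat E=E\cup\set{\infty}$ be the one-point compactification. An element of $E$ has the height and threshold of its letter, and $h(\infty)=m(\infty)=\infty$. On $\hat E$ the function $m$ is continuous and $h$ is upper semicontinuous. Therefore
$$\hat\Omega=\set{x\in\hat E^{\N_0}: h(x_{t+1})\geq m(x_t)\text{ for all }t}$$
is compact. It is invariant under the shift $\sigma$. Put $\Omega=\hat\Omega\cap E^{\N_0}$ and $\omega=(\infty,\infty,\ldots)$. Only $\infty$ can follow $\infty$, so every point of $\hat\Omega\setminus\Omega$ is eventually mapped to the fixed point $\omega$, and $\Omega\cup\set{\omega}$ is full.

A \emph{word} of length $|w|=n$ is a sequence $w=(w_0,\ldots,w_{n-1})$ of pairs $w_t\in\A\times\set{0,1}^{n-t}$ whose letters satisfy $h(w_{t+1})\geq m(w_t)$. The \emph{subword} $w[r,s)$ is obtained by keeping the entries with $r\leq t<s$ and cutting the binary part of $w_t$ to its first $s-t$ digits. We define $x[r,s)$ in the same way for $x\in\hat\Omega$ with $x_{s-1}\neq\infty$. The \emph{cylinder} $[w]=\set{x\in\hat\Omega:x[0,n)=w}$ is clopen, and the cylinders containing a point of $\Omega$ form a neighborhood base at that point.

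Fix an enumeration $w^0,w^1,\ldots$ of all nonempty words. An invariant measure on $\hat\Omega$ is determined by its values on cylinders, since these determine its restriction to $\Omega$ and the remaining mass is at $\omega$. By compactness,
$$\dist(\mu,\mu')=\sum_{k}2^{-k}\,\bigl|\mu[w^k]-\mu'[w^k]\bigr|$$
is a metric for the weak$^*$ topology of $\M(\hat\Omega,\sigma)$.

A \emph{child} of a word $w$ of length $n$ is a word $v$ of length $n+1$ with $v[0,n)=w$. For $n\geq1$ put $\sigma w=w[1,n)$. The following properties are immediate.
\begin{enumerate}[(W1)]
\item Every word has infinitely many children, and only finitely many of them end with a letter of a given threshold.
\item The map $\sigma$ is finite-to-one on words of length at least two.
\item If $|w|\geq2$, then $\sigma$ maps the children of $w$ onto the children of $\sigma w$. If $|w|=1$, it maps them onto the words of length one with height at least $m(w_0)$.
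\end{enumerate}

\begin{defn}
A set $\LL$ of words is a \emph{saturated language} if it contains the empty word, is closed under taking subwords, and contains all but finitely many children of each of its words. The corresponding \emph{saturated shift} is
$$\Sigma=\set{x\in\Omega:x[0,n)\in\LL\text{ for all }n}.$$
We denote by $\hat\Sigma$ its closure in $\hat\Omega$.
\end{defn}

The cylinder of every word of $\LL$ meets $\Sigma$, and $\hat\Sigma\cap\Omega=\Sigma$. Also $\omega\in\hat\Sigma$, because $m(x_t)\geq m(x_0)-t$ and $m(x_0)$ is unbounded on $\Sigma$. Thus $\Sigma\cup\set{\omega}$ is a full subset of $\hat\Sigma$.

\section{Saturated shifts on Peano continua}\label{sec:geo}

Throughout this section $X$ is a nondegenerate Peano continuum without free arcs, and $o\in X$. The \emph{rim} of a tile $R$ is the set $\Bd R\cup(R\cap\set{o})$. It is nonempty, closed and nowhere dense. The absence of free arcs enters our constructions only through the next lemma.

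\begin{lem}\label{lem:one}
For every tile $R$ and $\delta>0$ there is a tiling of $R$ of mesh less than $\delta$, with at least three elements, which has an element $R^*$ with the following properties. The tile $R^*$ misses the rim of $R$, and the union of the other elements is connected and equals $R\setminus\Int R^*$.
\end{lem}
\begin{proof}
In a fine enough tiling of $R$, the elements which meet the rim do not cover $R$. Join them by finitely many arcs in $R$. Since arcs are nowhere dense, we obtain a continuum $H\subsetneq R$ containing the rim.

Now take a tiling of mesh less than $\delta$ and less than $\frac12\diam R$, so fine that some element misses $H$. It has at least three elements. Consider the graph whose vertices are these elements, two being adjacent when they intersect. This graph is connected, and so is the subgraph $\Gamma$ spanned by the elements meeting $H$. Let $R^*$ be a vertex at the greatest distance from $\Gamma$. Then $R^*$ misses $H$. No shortest path from another vertex to $\Gamma$ passes through $R^*$, so the union of the other elements is connected. This union is closed, misses $\Int R^*$ and contains $R\setminus R^*$. It also contains $\Bd R^*$, because $R^*\subset\Int R$.
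\end{proof}

We say that a family $\Q$ of tiles \emph{fringes} a continuum $C$ if $\Bd Q\subset C$ for every $Q\in\Q$, and every neighborhood of every point of $C$ contains infinitely many members of $\Q$.

\begin{lem}\label{lem:carpet}
Let $P$ be a tile and $\eps>0$. There is a null family $\Q$ of pairwise disjoint tiles in $P$, of diameter less than $\eps$ and missing the rim of $P$, such that
$$L=P\setminus\bigcup_{Q\in\Q}\Int Q$$
is a Peano continuum fringed by $\Q$. In particular $\bigcup\Q$ is dense in $P$.

If $o\in P$, there are moreover families $\Q=\Q_0\supset\Q_1\supset\cdots$ and Peano continua $L=C_0\supset C_1\supset\cdots$ containing $o$, such that $\Q_j$ fringes $C_j$, each $\Q_j\setminus\Q_{j+1}$ is infinite, $\bigcap_j\Q_j=\emptyset$ and $\diam C_j\to0$.
\end{lem}
\begin{proof}
We define finite generations of tiles, generation $0$ being $\set{P}$. To each tile $T$ of generation $n$ apply Lemma~\ref{lem:one} with $\delta=2^{-n}\eps$. Put $T^*$ into $\Q$, and call the other elements of the tiling the successors of $T$. All these successors form generation $n+1$. The tiles of one generation have disjoint interiors, so
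\begin{equation}\label{eq:miss}
T'\cap\Int T^*=\emptyset\quad\text{if $T'\neq T$ belongs to the same or a later generation.}
\end{equation}
For such $T'$ it follows that $T^*$ misses $\Int T'$, which contains $(T')^*$. So the members of $\Q$ are pairwise disjoint, and their boundaries lie in $L$. They form a null family, have diameter less than $\eps$ and miss the rim of $P$.

Fix a tile $R$ of generation $n$. For $j\geq n$ let $R^{(j)}$ be the union of its descendants of generation $j$, with $R^{(n)}=R$. We pass from $R^{(j)}$ to $R^{(j+1)}$ by replacing each of these tiles $T$ with the continuum $T\setminus\Int T^*$. This continuum contains $\Bd T$, hence all intersections of $T$ with other tiles of its generation. By induction each $R^{(j)}$ is a continuum. By \eqref{eq:miss} we have $R\cap L=\bigcap_jR^{(j)}$, so $R\cap L$ is a continuum. It is the union of the small continua $T\cap L$, where $T$ runs over the descendants of $R$ in a late generation. Hence it is a Peano continuum.

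Let $\Q(R)$ consist of the tiles $T^*$, where $T$ is $R$ or a descendant of $R$. Each point of $R\cap L$ lies in arbitrarily small descendants of $R$, and each of them contains infinitely many members of $\Q(R)$. So $\Q(R)$ fringes $R\cap L$. Taking $R=P$ proves the first part.

If $o\in P$, choose tiles $P=R_0,R_1,\ldots$ containing $o$, each a successor of the previous one. Put $\Q_j=\Q(R_j)$ and $C_j=R_j\cap L$. The family $\Q_j\setminus\Q_{j+1}$ is infinite because $R_j$ has at least two successors, and the other assertions are clear.
\end{proof}

The next lemma is a back-and-forth argument. It labels the tiles of $\Q$ and sends each of them to a prescribed point.

\begin{lem}\label{lem:match}
Let $P$ and $\Q$ be as in Lemma~\ref{lem:carpet}. Let $C$ be a Peano continuum and $r\in C$. Let $(z_v)_{v\in I}$ be a countable family in $C$ such that every nonempty open subset of $C$ contains $z_v$ for infinitely many $v$. Then there are a bijection $v\mapsto Q_v$ from $I$ onto $\Q$ and a continuous map $g\colon P\to C$ which equals $r$ on the rim of $P$ and $z_v$ on $Q_v$ for each $v$.
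\end{lem}
\begin{proof}
Collapse the rim and each member of $\Q$ to a point. Since the family is null, this decomposition is upper semicontinuous and the quotient is a metrizable continuum. Consider the continuous nonnegative functions on the quotient which vanish at the collapsed rim. By the Baire theorem, one of them takes distinct values at all the countably many collapsed points. After rescaling we get a continuous surjection $u\colon P\to[0,1]$ which is $0$ on the rim and takes distinct constant values $t_Q>0$ on the tiles $Q\in\Q$. These values are dense in $[0,1]$.

Start with a surjective path $\gamma\colon[0,1]\to C$ with $\gamma(0)=r$. At step $n$ we match a new tile $Q$ with a new index $v$ and modify $\gamma$. Choose $\delta>0$ such that points of $C$ at distance less than $\delta$ are joined by a path of diameter less than $2^{-n}$. We want $d(\gamma(t_Q),z_v)<\delta$. If $n$ is odd, let $Q$ be the first unmatched tile in a fixed enumeration, and find $v$ by the assumption on the family. If $n$ is even, let $v$ be the first unmatched index, and find $Q$ using the surjectivity of $\gamma$ and the density of the values $t_Q$.

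Let $\beta\subset C$ be the image of a path from $\gamma(t_Q)$ to $z_v$, with $\diam\beta<2^{-n}$. Let $J$ be a closed interval which is a neighborhood of $t_Q$ in $[0,1]$, contains neither $0$ nor a previously matched parameter, and has $\diam\gamma(J)<2^{-n}$. Replace $\gamma|_J$ by a path onto $\gamma(J)\cup\beta$ which takes the value $z_v$ at $t_Q$ and keeps the old values on the boundary of $J$ in $[0,1]$. The new path is surjective and differs from the old one by less than $2^{1-n}$.

The paths converge uniformly to a path $\gamma$ with $\gamma(0)=r$ and $\gamma(t_{Q_v})=z_v$ for all $v$. Put $g=\gamma\circ u$.
\end{proof}

\begin{thm}\label{thm:geo}
Let $\LL$ be a saturated language with shift $\Sigma$. There are a continuous map $f\colon X\to X$ with $f(o)=o$ and a homeomorphism $\theta$ of $\Sigma$ onto a dense set $N\subset X\setminus\set{o}$ such that $f\circ\theta=\theta\circ\sigma$ and every point of $X\setminus N$ is eventually mapped to $o$. If we put $\theta(\omega)=o$, then $\theta$ is an isomorphism from $(\hat\Sigma,\sigma)$ to $(X,f)$.
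\end{thm}
\begin{proof}
In this proof all words and children are taken in $\LL$. To each word $w$ we attach a tile $P_w$, a point $r_w$ of its rim and a Peano continuum $L_w\subset P_w$. For nonempty $w$ we will have $o\notin P_w$ and $\diam P_w<2^{-|w|}$.

Put $P_\emptyset=X$ and $r_\emptyset=o$. Apply Lemma~\ref{lem:carpet} to $X$ with $\eps=1/2$, obtaining $L_\emptyset$, $\Q_j$ and $C_j$. There are infinitely many words of length one of each height. So we can label the tiles of $\Q_0$ bijectively as $P_w$, $|w|=1$, in such a way that $P_w\in\Q_j$ exactly when $h(w_0)\geq j$. Whenever a tile $P_w$ with $w\ne\emptyset$ has been defined, we pick any $r_w\in\Bd P_w$.

Let $n\geq1$. Suppose that $P_w$ is defined for $|w|\leq n$ and $L_w$ for $|w|<n$. Fix $w$ of length $n$, and apply Lemma~\ref{lem:carpet} to $P_w$ with $\eps=2^{-n-1}$. This gives a family $\Q$ and the continuum $L_w$. Put
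$$C^w=C_{m(w_0)}\ \text{ if }n=1,\qquad C^w=L_{\sigma w}\ \text{ if }n\geq2.$$
In both cases $r_{\sigma w}\in C^w\subset L_{\sigma w}$. As $v$ runs over the children of $w$, the tiles $P_{\sigma v}$ run over all but finitely many members of a family fringing $C^w$, by (W3) and saturation. So Lemma~\ref{lem:match} applies to the points $z_v=r_{\sigma v}$. It labels the members of $\Q$ as $P_v$, where $v$ is a child of $w$, and gives a continuous map $g_w\colon P_w\to C^w$ with
\begin{equation}\label{eq:g}
g_w(\Bd P_w)=\set{r_{\sigma w}},\qquad g_w(P_v)=\set{r_{\sigma v}}\ \text{ for each child $v$ of $w$.}
\end{equation}
This completes the induction. The tiles $P_w$ with $|w|=n$ are pairwise disjoint and form a null family with dense union, and $P_v\subset\Int P_w$ when $v$ is a child of $w$.

Let $f_0\equiv o$. Let $f_n$ equal $g_w$ on each $P_w$ with $|w|=n$, and equal $f_{n-1}$ elsewhere. By \eqref{eq:g}, $f_{n-1}$ has the constant value $r_{\sigma w}$ on $P_w$. So replacing it by $g_w$ on one tile $P_w$ preserves continuity and changes the map by at most $\diam C^w$. For fixed $n$ these diameters tend to zero. For $n=1$ this holds because only finitely many words have a given threshold. For $n\geq2$ it follows from (W2) and the inclusion $C^w\subset P_{\sigma w}$. Hence $f_n$ is continuous. Moreover $\rho(f_n,f_{n-1})\leq2^{1-n}$ for $n\geq2$, so the maps $f_n$ converge uniformly to a continuous map $f$.

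A point of $L_w$ either lies in no tile of length $|w|+1$, or lies on the boundary of one and in no tile of greater length. By \eqref{eq:g} we get $f=f_{|w|}$ on $L_w$. Therefore
\begin{equation}\label{eq:fall}
f(L_\emptyset)=\set{o},\qquad f(L_w)\subset L_{\sigma w}\ \text{ for }w\neq\emptyset.
\end{equation}
In particular $f(o)=o$.

For $x\in\Sigma$ let $\theta(x)$ be the only point of $\bigcap_nP_{x[0,n)}$, and let $N=\theta(\Sigma)$. Then $\theta$ is injective and
$$\theta([w]\cap\Sigma)=N\cap P_w=N\cap\Int P_w .$$
Since the tiles shrink, $\theta$ is a homeomorphism onto $N$. Every tile $P_w$ meets $N$, so $N$ is dense. For a point outside $N$ there is a longest word $w$ whose tile contains it. The point then lies in $L_w$, and by \eqref{eq:fall} it is eventually mapped to $o$. For $x\in\Sigma$ we have $f_n(\theta(x))\in P_{x[1,n)}$, and letting $n\to\infty$ gives $f(\theta(x))=\theta(\sigma x)$.

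It follows that $N\cup\set{o}$ is full, so $\theta_*$ is a bijection from $\M(\hat\Sigma,\sigma)$ onto $\M(X,f)$. For nonempty $w$ the set $\Bd P_w$ misses $N\cup\set{o}$ and is negligible. Hence $\mu\mapsto\mu(P_w)=(\theta_*^{-1}\mu)[w]$ is continuous on $\M(X,f)$. So $\theta_*^{-1}$ is a continuous bijection of compact spaces.
\end{proof}

\section{Saturated shifts with prescribed invariant measures}\label{sec:sym}

Throughout this section $(Y,S)$ is a zero-dimensional system with a fixed point $p$. A \emph{code} is a continuous injection $\phi\colon Y\to\hat E$ such that $\phi(p)=\infty$ and $h(\phi(Sy))\geq m(\phi(y))$ for all $y$. It defines an embedding $\Phi(y)=(\phi(S^ty))_{t\geq0}$ of $(Y,S)$ into $(\hat\Omega,\sigma)$.

The image $\Phi(Y)$ is in general neither saturated nor mixing, so we must admit many more words. We admit those which deviate from $\Phi(Y)$ at a small cost. For a nonempty word $w$, let $\ell(w)$ be the largest $j\leq|w|$ such that the cylinder of $w[0,j)$ meets $\Phi(Y)$. Put
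$$
\chi_\phi(w)=\begin{cases}0&\text{if }|w|\geq2\text{ and }h(w_1)<h(w_0),\\
2^{-\max\set{m(w_0),\,\ell(w)}}&\text{otherwise.}\end{cases}
$$
This number does not increase when $w$ is extended to the right. The \emph{charge} of the position $t$ in $w$ is $\chi_\phi(w[t,|w|))$, and $\cost_\phi(w)$ is the sum of all charges in $w$. The definitions give the following.
\begin{enumerate}[(C1)]
\item The charge of the position $t$ is at most $2^{-m(w_t)}\leq1$. It is zero if $t+1<|w|$ and $h(w_{t+1})<h(w_t)$.
\item The total charge of the positions in $[r,s)$ is at most $\cost_\phi(w[r,s))$.
\item If $[w]$ meets $\Phi(Y)$, then the charge of $t$ is at most $2^{t-|w|}$, so $\cost_\phi(w)<1$.
\end{enumerate}

\begin{lem}\label{lem:cost}
For every code $\phi$ and $\delta>0$ there is $\eps>0$ with the following property. Suppose that $\mu\in\M(\hat\Omega,\sigma)$, $b\geq0$, and $\cost_\phi(x[0,n))\leq b+\eps n$ for all $n$ and $\mu$-almost all $x\in\Omega$. Then $\dist(\mu,\Phi_*\M(Y,S))<\delta$.
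\end{lem}
\begin{proof}
Call a word $w$ bad if $|w|\geq2$, $h(w_1)\geq h(w_0)$ and $[w]\cap\Phi(Y)=\emptyset$. On all right extensions of a bad word $w$, the function $\chi_\phi$ has the same value $\chi_\phi(w)>0$. So if $x$ satisfies the cost bound, then $\sigma^tx\in[w]$ for at most $(b+\eps n)/\chi_\phi(w)$ values of $t\leq n-|w|$. Integrating and letting $n\to\infty$ gives $\mu[w]\leq\eps/\chi_\phi(w)$.

If the lemma fails, compactness therefore gives an invariant measure $\mu\notin\Phi_*\M(Y,S)$ which vanishes on the cylinders of all bad words. The orbit of $\mu$-almost every $x\in\Omega$ avoids these cylinders. Heights cannot decrease forever, so $h(x_{t+1})\geq h(x_t)$ for some $t$. Then every cylinder containing $\sigma^tx$ meets the closed set $\Phi(Y)$, so $\sigma^tx\in\Phi(Y)$. Also $\omega\in\Phi(Y)$. The sets $\sigma^{-t}\Phi(Y)$ increase and have equal measure, so $\mu(\Phi(Y))=1$. Hence $\mu\in\Phi_*\M(Y,S)$, a contradiction.
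\end{proof}

Given codes $\phi_0,\ldots,\phi_k$ and numbers $1\geq\eps_0\geq\cdots\geq\eps_k>0$, let $\LL_k$ be the set of words all of whose subwords $u$ satisfy
\begin{equation}\label{eq:budget}
\cost_{\phi_j}(u)\leq j+1+\eps_j|u|
\end{equation}
for $j=0,\ldots,k$. Put $G_k=\lceil2(k+1)/\eps_k\rceil$. A \emph{descent} in a word $z$ is a nonempty interval $[r,s)$ with $s<|z|$ on which the letters are
$$c_{q+s-r},\ \ldots,\ c_{q+2},\ c_{q+1},\qquad\text{where }q=h(z_s).$$

\begin{lem}\label{lem:glue}
Suppose that the positions of a word $z$ are divided into consecutive intervals which are alternately descents and \emph{plain} intervals, meaning intervals on which the subword of $z$ belongs to $\LL_k$. If each of these descents which does not start at $0$ has length at least $G_k$, then $z\in\LL_k$.
\end{lem}
\begin{proof}
Fix $j\leq k$ and a subword $u=z[r,s)$. By (C1), the positions of $u$ lying in the descents have no charge, except possibly the last position of $u$. So if $[r,s)$ meets no plain interval, the cost is at most $1$.

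Suppose that $[r,s)$ meets $n\geq1$ plain intervals, in $a$ positions altogether. By (C2) these positions have total charge at most $n(j+1)+\eps_ja$. Between the plain intervals lie $n-1$ whole descents, and each contributes at least $\eps_jG_k\geq j+1$ to the term $\eps_j|u|$. This proves \eqref{eq:budget} if $u$ ends in a plain interval.

Otherwise $u$ ends with the first $l\geq1$ positions of a further descent, and it suffices to show that the last charge is at most $\eps_jl$. If $l\geq G_k/2$, then $\eps_jl\geq1$. If $l<G_k/2$, then the last letter has threshold at least $G_k/2$, so its charge is at most $2^{-G_k/2}\leq2/G_k\leq\eps_j$.
\end{proof}

\begin{lem}\label{lem:lang}
For any infinite sequence of codes $\phi_j$ and numbers $1\geq\eps_0\geq\eps_1\geq\cdots>0$, the language $\LL=\bigcap_k\LL_k$ is saturated and contains all words of length one, and its shift $\Sigma$ is mixing.
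\end{lem}
\begin{proof}
By (C1), inequality \eqref{eq:budget} is automatic if $|u|\leq j+1$. So $\LL$ contains all words of length at most one, and it is clearly closed under subwords.

Let $w\in\LL$ have length $n$, and let $v$ be a child of $w$ with $2^{-m(v_n)}\leq\eps_n$. By (W1) this excludes only finitely many children. We have to check \eqref{eq:budget} only for $j<n$ and $u=v[r,n+1)$. By (C1) and (C2),
$$\cost_{\phi_j}(u)\leq\cost_{\phi_j}(w[r,n))+\eps_n\leq j+1+\eps_j(n+1-r).$$
So $v\in\LL$, and $\LL$ is saturated.

Let $u,v\in\LL$ be nonempty and put $k=|u|+|v|$. Let $l$ be at least $G_k$ and at least the threshold of the last letter of $u$. Then there is a word $z$ consisting of the subword $u$, a descent of length $l$ and the subword $v$. By Lemma~\ref{lem:glue}, $z\in\LL_k$. By (C1), every subword of $z$ has cost at most $k+1$ for every code, so \eqref{eq:budget} holds for $j>k$ as well. Hence $z\in\LL$, and $\sigma^{|u|+l}([u]\cap\Sigma)$ meets $[v]$.
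\end{proof}

We say that $\nu\in\M(Y,S)$ has \emph{unbounded periods} if $\nu(\Fix(S^n))<1$ for every $n\geq1$. This includes every measure which gives positive mass to the nonperiodic points.

\begin{thm}\label{thm:sym}
There are a saturated language $\LL$, whose shift $\Sigma$ is mixing, and an isomorphism $\Phi$ from $(Y,S)$ to $(\hat\Sigma,\sigma)$ with $\Phi(p)=\omega$. They can be chosen to satisfy either one of the following conditions.
\begin{enumerate}[(A)]
\item For some nonempty $w\in\LL$ the cylinder $[w]$ is negligible in $\hat\Sigma$.
\item For a prescribed measure $\nu\in\M(Y,S)$ with unbounded periods, $\Phi_*\nu[w]>0$ for every $w\in\LL$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (A) a single code will do. In case (B) we change the code repeatedly along rare towers, each time writing one more word into it.

\emph{Step 1: the first code.} In case (B) choose points $y_i\in\supp\nu$, $i\geq1$, such that $S^jy_i\neq y_i$ for $1\leq j\leq i^2$. They exist because $\nu$ has unbounded periods. Choose clopen sets $Y=U_0\supset U_1\supset\cdots$ with intersection $\set{p}$ such that $S(U_i)\subset U_{i-1}$ and, in case (B), $y_i\notin U_i$. Let $H(y)=\sup\set{i:y\in U_i}$. Then $H(Sy)\geq H(y)-1$.

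Every nonempty open subset of $K$ contains a nowhere dense copy of $Y$. Take an embedding $e\colon Y\to K$ with nowhere dense image, and put
$$\phi_0(y)=\bigl(c_{\lfloor H(y)/2\rfloor},\,e(y)\bigr)\ \text{ for }y\neq p,\qquad\phi_0(p)=\infty.$$
This is a code.

We construct codes $\phi_k$, with embeddings $\Phi_k$, by induction. Once $\phi_k$ is known, we let $\eps_k$ be given by Lemma~\ref{lem:cost} for $\phi_k$ and $\delta=2^{-k}$, and decrease it so that $1\geq\eps_0\geq\cdots\geq\eps_k$. This determines $\LL_k$ and $G_k$. We maintain three properties.
\begin{enumerate}[(a)]
\item Every word whose cylinder meets $\Phi_k(Y)$ belongs to $\LL_k$.
\item There is a number $B_k$ such that $h(\phi_k(y))\leq\max\set{B_k,H(y)/2}$ for all $y$.
\item The $K$-coordinates of the points $\phi_k(y)$, $y\neq p$, form a nowhere dense set.
\end{enumerate}
They hold for $k=0$, the first by (C3). In case (A) we put $\phi_k=\phi_0$ and $R_k=\emptyset$ for all $k$, and go to Step~4.

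\emph{Step 2: the next code in case (B).} Let $w=w^k$ if $w^k\in\LL_k$, and let $w$ be any word of length one otherwise. Denote the letters of $w$ by $a_0,\ldots,a_{|w|-1}$, and put $G=\max\set{G_k,m(a_{|w|-1})}$. The earlier steps have produced sets $M_j$, $j<k$, with $\nu(M_j)>0$. Put
$$\eta_k=2^{-k-1}\min\bigl(\set{1}\cup\set{\nu(M_j)/|w^j|:j<k}\bigr).$$
Choose an integer $i\geq\max\set{B_k,\ |w|+G,\ 3/\eta_k}$. With $q=h(\phi_k(y_i))$ and $q'=h(a_0)$, form the string of letters
$$\alpha_0\cdots\alpha_{n-1}=c_{q'+2i}\cdots c_{q'+1}\ \ a_0\cdots a_{|w|-1}\ \ c_{q+G}\cdots c_{q+1}.$$
Its length is $n=2i+|w|+G\leq3i\leq i^2$, and $h(\alpha_{t+1})\geq m(\alpha_t)$ for $t<n-1$.

Let $M_k$ be a clopen neighborhood of $y_i$ which misses $U_i$, on which $\phi_k$ has height $q$, and such that the sets $S^{-j}M_k$, $0\leq j\leq i^2$, are pairwise disjoint. Then $\nu(M_k)>0$. Put
$$T_t=S^{-(n-t)}M_k\quad(0\leq t<n),\qquad R_k=T_0\cup\cdots\cup T_{n-1}.$$
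The clopen set $R_k$ misses $p$ and $M_k$, and
\begin{equation}\label{eq:rare}
\lambda(R_k)\leq n/i^2\leq\eta_k\qquad\text{for every }\lambda\in\M(Y,S).
\end{equation}

By (c) we can choose embeddings $e_t\colon Y\to K$, $0\leq t<n$, whose images are nowhere dense, pairwise disjoint, and disjoint from the $K$-coordinates used by $\phi_k$. For $0\leq s<|w|$ we also require that all points of $e_{2i+s}(Y)$ begin with the binary part of $w_s$. Define
$$\phi_{k+1}(y)=(\alpha_t,e_t(y))\ \text{ for }y\in T_t,\qquad\phi_{k+1}=\phi_k\ \text{ outside }R_k.$$
This map is continuous and injective, and satisfies (b) and (c).

To see that it is a code, we check the inequality $h(\phi_{k+1}(Sy))\geq m(\phi_{k+1}(y))$. It is clear if neither $y$ nor $Sy$ is in $R_k$, or if $y\in T_t$ with $t<n-1$. If $y\in T_{n-1}$, then $Sy\in M_k$ and both sides equal $q$. The remaining case is $y\notin R_k$ and $Sy\in T_0$. Then $S^n(Sy)\notin U_i$, so $H(Sy)<i+n\leq4i$. By (b),
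$$m(\phi_k(y))\leq h(\phi_k(Sy))\leq2i\leq h(\alpha_0),$$
as required. Note also that
\begin{equation}\label{eq:written}
\Phi_{k+1}(T_{2i})\subset[w],\qquad\nu(T_{2i})=\nu(M_k).
\end{equation}

\emph{Step 3: property (a) for the new code.} Let $z=\Phi_{k+1}(y)[0,s)$. An orbit which enters $R_k$ climbs the tower and leaves it through $M_k$, without meeting $p$ on the way. So after lengthening $z$ we may assume that $S^{s-1}y\notin R_k$.

On a maximal interval of times spent outside $R_k$, the subword of $z$ is a subword of $\Phi_k(y)$, so it belongs to $\LL_k$. A maximal interval of times spent in $R_k$ consists of a descent of length $2i\geq G_k$, the subword $w\in\LL_k$, and a descent of length $G\geq G_k$. If it starts at time $0$, it may carry only a final part of this pattern. Lemma~\ref{lem:glue} gives $z\in\LL_k$. By (C3), the subwords of $z$ also satisfy \eqref{eq:budget} for $j=k+1$. Thus $z\in\LL_{k+1}$, and the induction is complete.

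\emph{Step 4: the limit.} Let $\LL=\bigcap_k\LL_k$. By Lemma~\ref{lem:lang} it is saturated and $\Sigma$ is mixing. Let $Y_0$ consist of $p$ and of all $y$ such that, for every $t$, the point $S^ty$ differs from $p$ and lies in only finitely many sets $R_k$. Then $S(Y_0)\subset Y_0$, and $Y_0$ is full by \eqref{eq:rare} and the Borel--Cantelli lemma.

For $y\in Y_0$ each coordinate of $\Phi_k(y)$ is eventually constant in $k$. Let $\Phi(y)$ be the limit. The map $\Phi$ is Borel and $\Phi\circ S=\sigma\circ\Phi$. It is injective because every $\phi_k$ is, so $\Phi(Y_0)$ is a Borel set. We have $\Phi(p)=\omega$, and (a) gives $\Phi(y)\in\Sigma$ for all other $y\in Y_0$.

By \eqref{eq:rare}, for every word $u$ and every $\lambda\in\M(Y,S)$,
\begin{equation}\label{eq:close}
\bigl|\Phi_*\lambda[u]-(\Phi_k)_*\lambda[u]\bigr|\leq|u|\sum_{j\geq k}\eta_j .
\end{equation}
(In case (A) the left side is zero.) So the continuous maps $(\Phi_k)_*$ converge uniformly to $\Phi_*$. Hence $\Phi_*$ is continuous and has compact image.

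Let $\mu\in\M(\hat\Sigma,\sigma)$. All words of points of $\Sigma$ satisfy \eqref{eq:budget} for every $j$. By the choice of $\eps_k$, the measure $\mu$ is within $2^{-k}$ of $(\Phi_k)_*\M(Y,S)$ for every $k$. Therefore $\mu\in\Phi_*\M(Y,S)$. This shows that $\Phi(Y_0)$ is full in $\hat\Sigma$, and so $\Phi$ is an isomorphism.

In case (A) the code uses only the letters $c_j$. A word of length one with the letter $(0,1)$ belongs to $\LL$, and its cylinder misses $\Phi(Y_0)$. In case (B), every nonempty word of $\LL$ is some $w^k$, and it was used in the construction of $\phi_{k+1}$. By \eqref{eq:written} and \eqref{eq:close},
$$\Phi_*\nu[w^k]\geq\nu(M_k)-|w^k|\sum_{j>k}\eta_j\geq\tfrac12\nu(M_k)>0.\qedhere$$
\end{proof}

\begin{rem}\label{rem:cont}
Let $Z\subset Y\setminus\set{p}$ be closed and invariant. If $Z$ misses $M_j$ for all $j\geq k$, then it misses the corresponding towers $R_j$. So $Z\subset Y_0$, and $\Phi|_Z=\Phi_k|_Z$ is a topological embedding into $\Sigma$. In case (A) this holds for every such $Z$.
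\end{rem}

\section{Mixing and invariant measures on dendrites and other continua}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $X$ be a nondegenerate Peano continuum without free arcs, and let $o\in X$. Let $(Y,S)$ be a dynamical system with the small boundary property and a fixed point $p$. Then there are a mixing map $f\colon X\to X$ and an isomorphism $\iota$ from $(Y,S)$ to $(X,f)$ with $\iota(p)=o$. No arc of $X$ consists of periodic points of $f$. Moreover, $f$ and $\iota$ can be chosen to satisfy either one of the following conditions.
\begin{enumerate}[(A)]
\item The union of the supports of all $f$-invariant measures is nowhere dense.
\item For a prescribed measure $\nu\in\M(Y,S)$ with unbounded periods, the support of $\iota_*\nu$ is $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Isomorphisms preserve fixed points and the property of having unbounded periods. So by Lemma~\ref{lem:zero} we may assume that $Y$ is zero-dimensional. Take $\LL$ and $\Phi$ from Theorem~\ref{thm:sym}, then $f$, $\theta$ and $N$ from Theorem~\ref{thm:geo}, and put $\iota=\theta\circ\Phi$. The map $f$ is mixing because it is mixing on the dense invariant set $N$. Its periodic points lie in $N\cup\set{o}$, which contains no arc since $N$ is zero-dimensional.

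In case (A), a negligible cylinder $[w]$ gives a nonempty negligible open set $\Int P_w$. The closure of the union of all supports is an invariant set which misses $\Int P_w$. By transitivity it has empty interior. In case (B), every nonempty open subset of $X$ contains $\theta([w]\cap\Sigma)$ for some $w\in\LL$, so it has positive measure for $\iota_*\nu$.
\end{proof}

The assumption on $\nu$ cannot be weakened. If a fully supported measure is carried by $\Fix(f^n)$, then $f^n$ is the identity and $f$ is not transitive. The assumption on $X$ cannot be weakened either. By \cite[Theorem~C]{DSS}, a transitive map of a continuum with a free arc either has positive entropy and dense periodic points, or is conjugate to an irrational rotation. In neither case is it isomorphic to a one-point system. This gives the following characterization.

\begin{cor}
A nondegenerate Peano continuum $X$ has no free arc if and only if every zero-dimensional system with a fixed point is isomorphic to a transitive map of $X$.
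\end{cor}

On dendrites the theorem has a converse.

\begin{cor}\label{cor:list}
Let $D$ be a nondegenerate dendrite with dense endpoints. For a dynamical system $(Y,S)$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item It is isomorphic to a zero-dimensional system with a fixed point.
\item It is isomorphic to a mixing map of $D$ with no arc of periodic points.
\item It is isomorphic to a map of some dendrite with no arc of periodic points.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii), and (ii) trivially implies (iii). Dendrites have the fixed point property, so (iii) implies (i) by Lemmas~\ref{lem:sbp} and~\ref{lem:zero}.
\end{proof}

The Jewett--Krieger theorem \cite{Jewett,Krieger} states that every ergodic automorphism of a nonatomic standard probability space is measure-theoretically isomorphic to a uniquely ergodic homeomorphism of the Cantor set. On a dendrite a fixed point is unavoidable, so the next statement is the closest possible analogue.

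\begin{cor}\label{cor:JK}
Let $X$ be a nondegenerate Peano continuum without free arcs, and let $T$ be an ergodic automorphism of a nonatomic standard probability space. There is a mixing map $f\colon X\to X$ with exactly two ergodic measures. One is the Dirac measure at a fixed point. The other has support $X$, and with respect to it $f$ is measure-theoretically isomorphic to $T$.
\end{cor}
\begin{proof}
Add an isolated fixed point to a uniquely ergodic Cantor model of $T$. The measure of the model is ergodic and nonatomic, so it vanishes on the periodic points. Apply Theorem~\ref{main}(B).
\end{proof}

In case (A) the given system even appears as a topological subsystem.

\begin{cor}\label{cor:embed}
Let $X$ be a nondegenerate Peano continuum without free arcs, and let $(Z,S)$ be any zero-dimensional system. There is a mixing map $f\colon X\to X$ with a subsystem which is topologically conjugate to $(Z,S)$ and carries every ergodic measure of $f$ except the Dirac measure at one fixed point. In particular $f$ and $S$ have the same topological entropy.
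\end{cor}
\begin{proof}
Add an isolated fixed point to $Z$, and use case (A) together with Remark~\ref{rem:cont}.
\end{proof}

For example, every metrizable Choquet simplex is the set of invariant measures of some subshift \cite{Dow}. So each such simplex, with one isolated extreme point adjoined, is the set of invariant measures of a mixing map of $X$.

\section{Periodic points of mixing maps and of induced maps}\label{sec:per}

We first decide which systems have a Devaney chaotic model.

\begin{thm}\label{thm:per}
Let $X$ be a nondegenerate Peano continuum without free arcs, and let $(Y,S)$ be a system with the small boundary property and a fixed point. Then $(Y,S)$ is isomorphic to a mixing map of $X$ whose periodic points are nowhere dense. Furthermore, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item The set of periods of $S$ is infinite.
\item $(Y,S)$ is isomorphic to a mixing map of $X$ with dense periodic points.
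\item $(Y,S)$ is isomorphic to a transitive map of $X$ with dense periodic points.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion follows from Theorem~\ref{main}(A), since every periodic orbit is the support of an invariant measure.

Assume (i). Choose periodic orbits with periods tending to infinity, let $\nu_i$ be their invariant measures, and put $\nu=\sum_{i\geq1}2^{-i}\nu_i$. This measure has unbounded periods. Theorem~\ref{main}(B) gives a mixing map $f$ for which $\iota_*\nu$ is fully supported and is carried by $\Per(f)$. This proves (ii), and (ii) implies (iii).

If (iii) holds and the set of periods is finite, then an iterate of the transitive map is the identity on a dense set, hence on $X$. This is impossible, because all orbits would be finite while a transitive map of $X$ has a dense orbit.
\end{proof}

In particular nothing is left of the Sharkovsky order, or of the link between periods and entropy.

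\begin{cor}\label{cor:counts}
Let $X$ be a nondegenerate Peano continuum without free arcs. Let $\tau\in[0,\infty]$, and let $(p_n)_{n\geq1}$ be nonnegative integers with $p_1\geq1$. There is a mixing map of $X$ with topological entropy $\tau$ and exactly $p_n$ periodic orbits of period $n$, for every $n$. If infinitely many $p_n$ are positive, the map can be chosen with dense periodic points.
\end{cor}
\begin{proof}
Take a uniquely ergodic Cantor model of a nonatomic ergodic automorphism of entropy $\tau$. It has no periodic points. Form its disjoint union with $p_1-1$ fixed points and $p_n$ cycles of length $n$ for each $n\geq2$. Add a fixed point at infinity, which is isolated if the union is already compact. This is a zero-dimensional system with the required entropy and periodic orbits, and Theorem~\ref{thm:per} applies.
\end{proof}

We turn to hyperspaces. By \cite[Theorem~7.3]{AHNO}, if $X$ is an almost meshed continuum and $\Per(2^f)$ is dense in $2^X$, then $\Per(f)$ is dense in $X$. Without free arcs this fails as strongly as it can.

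\begin{thm}\label{thm:hyper}
Let $X$ be a nondegenerate Peano continuum without free arcs, and let $o\in X$. There is a mixing map $f\colon X\to X$ such that $\Per(f)=\set{o}$ and $\Per(2^f)$ is dense in $2^X$.
\end{thm}
\begin{proof}
Let $Y$ be the one-point compactification of a disjoint union of dyadic odometers $O_1,O_2,\ldots$, with the fixed point $p$ at infinity. Let $\nu_i$ be the invariant measure of $O_i$, and put $\nu=\sum_i2^{-i}\nu_i$. In the proof of Theorem~\ref{thm:sym}(B) we are free to take $y_i\in O_i$, to use at each step an index $i$ larger than all earlier ones, and to take $M_k\subset O_i$. Then each odometer meets at most one set $M_k$. By Remark~\ref{rem:cont}, the isomorphism $\iota$ of Theorem~\ref{main}(B) is a topological embedding on each $O_i$.

The only periodic point of $f$ is $o$. The set $\bigcup_i\iota(O_i)$ carries a fully supported measure, so it is dense. Every point of an odometer has arbitrarily small clopen neighborhoods $Z$ with $S^n(Z)=Z$ for some $n\geq1$. Hence every nonempty open subset of $X$ contains a compact set from $\Per(2^f)$. Finite unions of such sets belong to $\Per(2^f)$, and they are dense in $2^X$.
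\end{proof}

\begin{cor}
For a nondegenerate dendrite $D$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $D$ is almost meshed.
\item Every continuous map $f\colon D\to D$ for which $\Per(2^f)$ is dense in $2^D$ has dense periodic points.
\end{enumerate}
\end{cor}
\begin{proof}
That (i) implies (ii) is the theorem of \cite{AHNO} quoted above. Suppose that $D$ is not almost meshed, so some nonempty open set $U$ contains no free arc. Take an arc $J\subset U$. The components of $D\setminus J$ form a null family \cite[Lemma~3.3]{AHNO}, and each has a single boundary point, which lies in $J$. There are infinitely many of them, since otherwise $J$ would contain a free arc. So one component $V$ is contained in $U$.

Then $\overline V=V\cup\set{o}$, for some $o\in J$, is a nondegenerate dendrite without free arcs. Define $f$ on $\overline V$ by Theorem~\ref{thm:hyper}, with the fixed point $o$, and extend it by the identity to $D\setminus V$. Every nonempty open subset of $D$ contains a compact set which is periodic under $2^f$, so $\Per(2^f)$ is dense. But $f$ has no periodic point in the open set $V$.
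\end{proof}

\begin{thebibliography}{99}

\bibitem{AHNO} G. Acosta, R. Hern\'andez-Guti\'errez, I. Naghmouchi and P. Oprocha, \emph{Periodic points and transitivity on dendrites}, Ergodic Theory Dynam. Systems \textbf{37} (2017). Statement numbers refer to arXiv:1312.7426.

\bibitem{BCL} F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Realisation of measured dynamics as uniquely ergodic minimal homeomorphisms on manifolds}, Math. Z. \textbf{270} (2012); arXiv:0807.3260.

\bibitem{Bing} R. H. Bing, \emph{Partitioning a set}, Bull. Amer. Math. Soc. \textbf{55} (1949), 1101--1110.

\bibitem{Blokh} A. M. Blokh, \emph{On transitive mappings of one-dimensional branched manifolds} (Russian), in: Differential-difference equations and problems of mathematical physics, Akad. Nauk Ukrain. SSR, Kiev, 1984, 3--9.

\bibitem{BFK} J. Byszewski, F. Falniowski and D. Kwietniak, \emph{Transitive dendrite map with zero entropy}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1503.03035.

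\bibitem{DSS} M. Dirb\'ak, \v{L}. Snoha and V. \v{S}pitalsk\'y, \emph{Minimality, transitivity, mixing and topological entropy on spaces with a free interval}, Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:1112.1191.

\bibitem{Dow} T. Downarowicz, \emph{The Choquet simplex of invariant measures for minimal flows}, Israel J. Math. \textbf{74} (1991), 241--256.

\bibitem{DowBook} T. Downarowicz, \emph{Entropy in Dynamical Systems}, Cambridge University Press, 2011.

\bibitem{HM} L. Hoehn and C. Mouron, \emph{Hierarchies of chaotic maps on continua}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1897--1913.

\bibitem{Jewett} R. I. Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math. Mech. \textbf{19} (1970), 717--729.

\bibitem{KKO1} K. Karasov\'a, M. Kowalewski and P. Oprocha, \emph{Every nondegenerate Peano continuum admits a pure mixing selfmap}, arXiv:2511.11271.

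\bibitem{KKO2} K. Karasov\'a, M. Kowalewski and P. Oprocha, \emph{Topological exactness is generic among chain transitive maps}, arXiv:2612.05141.

\bibitem{KV} K. Karasov\'a and B. Vejnar, \emph{Chaos on Peano continua}, arXiv:2509.01340.

\bibitem{KKM} Z. Ko\v{c}an, V. Korneck\'a-Kurkov\'a and M. M\'alek, \emph{Entropy, horseshoes and homoclinic trajectories on trees, graphs and dendrites}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 165--175.

\bibitem{Krieger} W. Krieger, \emph{On unique ergodicity}, in: Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, 1972, 327--346.

\bibitem{KOT} D. Kwietniak, P. Oprocha and J. Tomaszewski, \emph{On entropy of pure mixing maps on dendrites}, arXiv:2504.05121.

\bibitem{Lehrer} E. Lehrer, \emph{Topological mixing and uniquely ergodic systems}, Israel J. Math. \textbf{57} (1987), 239--255.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

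\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{OT} P. Oprocha and J. Tomaszewski, \emph{Cantor subsystems on the Gehman dendrite}, arXiv:2411.13336.

\bibitem{Roth} S. Roth, \emph{Dynamics on dendrites with closed endpoint sets}, arXiv:1907.01884.

\bibitem{Spi} V. \v{S}pitalsk\'y, \emph{Transitive dendrite map with infinite decomposition ideal}, Discrete Contin. Dyn. Syst. \textbf{35} (2015); arXiv:1401.2343.

\bibitem{Stanley} B. Stanley, \emph{Bounded density shifts}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1891--1928.

\end{thebibliography}

\end{document}
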